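\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\St}{{\rm St}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\sym}{S^{\bullet}(V)}
\newcommand{\Gq}{GL_n(q)}
\newcommand{\GF}{GL_n(\F)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multiplicities around the Steinberg module]
{A short proof of the multiplicity formula for the symmetric algebra
around the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Wan and Wang for the graded
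composition multiplicities of simple $\Gq$-modules near the
Steinberg module in the symmetric algebra $\sym$. The proof is a
calculation with formal characters, and uses no projective modules,
good filtrations or Ext-groups. It extends the formula to all primes
and all twists by the determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field of characteristic $p$, and
let $q$ be a power of $p$. The group $\Gq$ acts on $V=\F^n$, and
hence on each graded piece of the symmetric algebra $\sym$. The
invariants were found by Dickson \cite{Di}. A harder problem is to
count, degree by degree, the occurrences of a given simple module as
a composition factor.

For the Steinberg module $\St=L((q-1)\rho)$ and its determinant
twists, this was done in the work of Kuhn, Mitchell and Priddy
\cite{KM,Mi,MP} and of Wan and Wang \cite{WW1}. Carlisle and Walker
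\cite{CW} treated the nearest neighbors of $\St$ when $q=p$. Wan and
Wang \cite[Theorem~4.7]{WW2} then showed that the graded multiplicity
of a suitable twist of $L((q-1)\rho-\mu)$ is that of $\St$ times a
power of the grading variable and a specialization of the monomial
symmetric polynomial $m_\mu$. They assume that $p>n$ and
$\mu_1-\mu_n\le p-1$.

The purpose of this paper is to give a simpler proof of their
theorem; see Theorem~\ref{thm:WW}. The proof needs no relation
between $p$ and $n$, allows $\mu_1-\mu_n=p$, and gives a formula for
every determinant twist; see Theorem~\ref{thm:main}.

The proof in \cite{WW2}, which is the only earlier one we know, has
two stages. The first finds the multiplicity of $\St$ in the tensor
product of $\sym$ with several exterior powers. It rests on the
comparison of Ext-groups and the filtration of
$\operatorname{ind}_{\Gq}^{\GF}\F$ due to Bendel, Nakano and Pillen
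\cite{BNP}, on J.-P.~Wang's theorem on good filtrations \cite{Wa},
and on repeated use of the Pieri rules. The second stage decomposes
certain projective modules by a theorem of Ballard \cite{Ba},
sharpened through work of Chastkofsky \cite{Ch} and Jantzen
\cite{J1}, and isolates one summand by induction on the dominance
order.

We work instead with one explicit linear form $\tau$ on symmetric
Laurent polynomials, and check directly that
$M\mapsto\tau(m_\mu\ch M)$ is the multiplicity we want. This number
is a combination of Brauer character values, so the check is needed
only for simple $M$. There it amounts to comparing highest weights
and reducing exponents modulo $p$. For $M=\sym$, one application of
the Pieri rule turns each monomial of $m_\mu$ into a product of
geometric series. Beyond highest weight theory, the representation
theory we quote is Steinberg's classification of the simple
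$\Gq$-modules, Weyl's character formula, and the linkage principle in
its weak form.

Several of the ideas have earlier sources. Written in terms of Weyl
characters, $\tau$ is the sum in Pillen's formula
\cite[Proposition~2.5]{WW2}. Sums of this kind go back to
\cite{Ch,J1}; see also \cite[Chapter~10]{Hu} and Kildetoft \cite{Ki}.
Our averaging over finite tori is modeled on the expression of the
Steinberg character by characters induced from maximal tori
\cite{Sr,DL}. Proposition~\ref{prop:key} is the dual form of a
statement of Ballard's type, and linkage is a known means of limiting
the orbit sums in such statements; see Sobaje \cite{So}, and Yoshii
\cite{Yo} for related decompositions over finite groups. The use of
the Pieri rule and the change of variables in
Section~\ref{sec:St} are adapted from \cite{WW2}. What we contribute
is the direct verification of Proposition~\ref{prop:key}, and the
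observation that the Pieri computation can be done one monomial at a
time.

Section~\ref{sec:prelim} introduces $\tau$ and shows that it computes
composition multiplicities. Section~\ref{sec:St} evaluates it on the
symmetric algebra. The main theorem is deduced in
Section~\ref{sec:main}.

\section{The preliminaries}\label{sec:prelim}

\subsection{Simple modules of $\GF$ and $\Gq$}

Let $X=\Z^n$ and $W=S_n$, and let $w_0$ be the longest element of
$W$. Write $X^+$ and $X^{++}$ for the sets of weakly and strictly
decreasing elements of $X$. Put
\[
\rho=(n-1,\ldots,1,0),\qquad \om_m=(1^m,0^{n-m}),\qquad
|\la|=\la_1+\cdots+\la_n.
\]
For $\ga,\mu\in X$, the relation $\ga\le\mu$ means that $|\ga|=|\mu|$
and $\ga_1+\cdots+\ga_i\le\mu_1+\cdots+\mu_i$ for all $i$. It implies
that $\ga_1\le\mu_1$ and $\ga_n\ge\mu_n$. We write $\ga\sim\mu$ if
$\ga\equiv w\mu \pmod{pX}$ for some $w\in W$.

Let $\Lambda=\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]^W$, and let
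$[x^\beta]f$ be the coefficient of $x^\beta$ in a Laurent polynomial
$f$. We call $\beta$ an \emph{exponent} of $f$ if this coefficient is
nonzero. Set
\[
m_\mu=\sum_{c\in W\mu}x^c,\qquad
a_\nu=\sum_{w\in W}\sgn(w)\,x^{w\nu}.
\]

Modules are finite dimensional (in each degree, if graded), and
$\GF$-modules are rational. Such a module $M$ has a formal character
$\ch M\in\Lambda$. The simple $\GF$-module $L(\la)$ of highest weight
$\la\in X^+$ has character $x^\la$ plus lower terms, and
$\Det=L(\om_n)$. The symbol $[M:L]$ always denotes composition
multiplicity over $\Gq$.

Call $\la$ \emph{restricted} if $0\le\la_i-\la_{i+1}\le q-1$ for all
$i<n$. The first fact we quote is Steinberg's theorem \cite{St}; see
\cite[\S3]{He} for this form of it.

\begin{lem}\label{lem:Steinberg}
The modules $L(\la)$ with $\la$ restricted remain simple over $\Gq$,
and every simple $\Gq$-module is one of them. Two of them are
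isomorphic over $\Gq$ exactly when their highest weights differ by an
integer multiple of $(q-1)\om_n$.
\end{lem}

The Weyl module of highest weight $\la\in X^+$ has character
$a_{\la+\rho}/a_\rho$. By the linkage principle, its composition
factors $L(\kappa)$ over $\GF$ satisfy $\kappa+\rho\sim\la+\rho$.
Both facts hold for every $p$; see Carter and Lusztig \cite{CL}, or
\cite[II.5.11, II.6.13]{J2}. Inverting the unitriangular matrix of
decomposition numbers expresses $a_\rho\ch L(\la)$ as a combination
of the $a_{\kappa+\rho}$ with $\kappa+\rho\sim\la+\rho$. This gives
the only consequence we need.

\begin{lem}\label{lem:link}
For $\la\in X^+$, every exponent $\beta$ of $a_\rho\ch L(\la)$
satisfies $\beta\sim\la+\rho$.
\end{lem}

\subsection{Relating multiplicities to formal characters}

For $f\in\Lambda$, define
\begin{equation}\label{eq:tau}
\tau(f)=\sum_{\nu\in X^{++}}[x^{q\nu}]\,(f a_\nu).
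\end{equation}
A nonzero summand requires $(q-w)\nu$ to be an exponent of $f$ for
some $w\in W$. The endomorphism $q-w$ of $X$ has determinant
congruent to $\pm1$ modulo $p$. It is therefore injective, and the
sum is finite.

\begin{lem}\label{lem:Brauer}
Let $f\in\Lambda$ and let $M$ be a $\GF$-module. Then $\tau(f\ch M)$
depends only on $f$ and on the composition multiplicities of $M$ over
$\Gq$.
\end{lem}

\begin{proof}
For $w\in W$, the group
\[
T_w=\operatorname{Hom}\big(X/(q-w)X,\C^\times\big)
=\{s\in(\C^\times)^n \mid s_i^q=s_{w(i)}\text{ for all }i\}
\]
is finite of order prime to $p$. The summand in \eqref{eq:tau} is
unchanged when the entries of $\nu$ are permuted, and is zero when
two entries coincide. Hence, by orthogonality of the characters of
$T_w$,
\[
n!\,\tau(f)=\sum_{w\in W}\sgn(w)\sum_{\nu\in X}[x^{(q-w)\nu}]f
=\sum_{w\in W}\frac{\sgn(w)}{|T_w|}\sum_{s\in T_w}f(s).
\]
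Apply this to $f\ch M$. It remains to see that $(\ch M)(s)$, for
$s\in T_w$, is a value of the Brauer character of $M$ on $\Gq$.

Let $\bar s_i\in\F$ correspond to $s_i$ under the identification of
roots of unity that defines Brauer characters. The $q$th power map
permutes the $\bar s_i$, so $\prod_i(z-\bar s_i)$ lies in $\F_q[z]$.
Let $g\in\Gq$ be the block sum of the companion matrices of its
irreducible factors, taken with multiplicity. Then $g$ is conjugate
in $\GF$ to $\operatorname{diag}(\bar s_1,\ldots,\bar s_n)$, and the
Brauer character of $M$ takes the value $(\ch M)(s)$ at $g$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\mu\in X^+$ satisfy $\mu_1-\mu_n\le\min(p,q-2)$. Then, for every
$\GF$-module $M$,
\[
[M:L((q-1)\rho-\mu)]=\tau(m_\mu\ch M).
\]
\end{prop}

\begin{proof}
The weight $(q-1)\rho-\mu$ is restricted. By
Lemmas~\ref{lem:Steinberg} and~\ref{lem:Brauer} and additivity, we
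may assume that $M=L(\la)$ with $\la$ restricted.

Fix $\nu\in X^{++}$ and put $\ga=(q-1)\nu-\la$. Then
\begin{equation}\label{eq:gaps}
\ga_i-\ga_{i+1}\ge(q-1)(\nu_i-\nu_{i+1}-1)\ge0\qquad(1\le i<n).
\end{equation}
The product $m_\mu a_\nu\ch L(\la)$ is $x^{\mu+\nu+\la}$ plus lower
terms, whereas $q\nu=\ga+\nu+\la$. So the summand of
$\tau(m_\mu\ch L(\la))$ indexed by $\nu$ is $1$ if $\ga=\mu$, and is
$0$ unless $\ga\le\mu$.

Suppose that this summand is nonzero. Then $\ga\le\mu$, so all
entries of $\ga$ lie in $[\mu_n,\mu_1]$. Since $\mu_1-\mu_n<q-1$, the
inequalities \eqref{eq:gaps} force $\nu_i-\nu_{i+1}=1$ for all $i<n$.
Thus $\nu=\rho+j\om_n$ for some $j\in\Z$, and
$a_\nu=x^{j\om_n}a_\rho$. For some $c\in W\mu$, the weight $q\nu-c$
is an exponent of $a_\nu\ch L(\la)$. Lemma~\ref{lem:link} now gives
\[
q\nu-c\sim\la+\nu=q\nu-\ga,
\]
and hence $\ga\sim\mu$. The entries of $\ga$ and $\mu$ lie in the
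interval $[\mu_n,\mu_n+p]$, in which only the two endpoints are
congruent modulo $p$. So each interior value occurs equally often in
$\ga$ and in $\mu$. As $|\ga|=|\mu|$, the same holds for each
endpoint. Therefore $\ga=\mu$.

Since $\ga$ determines $\nu$, it follows that
$\tau(m_\mu\ch L(\la))$ is $1$ if $\la=(q-1)(\rho+j\om_n)-\mu$ for
some $j\in\Z$, and is $0$ otherwise. By Lemma~\ref{lem:Steinberg},
this is the assertion.
\end{proof}

\section{The Steinberg module multiplicity in $\sym\otimes N$}
\label{sec:St}

In this section we evaluate $\tau$ on multiples of the character of
$\sym$.

\subsection{A generating function}

Let $h_d=\ch S^d(V)$ be the complete symmetric polynomial of degree
$d$. Multiplied by $a_\rho$, the Pieri rule \cite[I, (5.16)]{Ma} says
that, for $\nu\in X^{++}$,
\begin{equation}\label{eq:Pieri}
a_\nu\sum_{d\ge0}h_dt^d
=\sum_{\beta_1\ge\nu_1>\beta_2\ge\nu_2>\cdots>\beta_n\ge\nu_n}
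t^{|\beta|-|\nu|}a_\beta .
\end{equation}
(Negative entries are allowed, as one may multiply both sides by a
power of $x^{\om_n}$.) For $c\in X$, put
\[
E(c)=(q^n-1)\Big\lceil\frac{c_n}{q-1}\Big\rceil
-\sum_{i=1}^nq^{i-1}c_i,
\qquad\text{and let}\qquad
D(t)=\frac{t^{-n+\frac{q^n-1}{q-1}}}{\prod_{i=1}^n(1-t^{q^i-1})}.
\]

\begin{prop}\label{prop:series}
Let $f=\sum_cf_cx^c\in\Lambda$, and suppose that every exponent $c$
of $f$ satisfies $|c_i-c_j|\le q-1$ for all $i,j$. Then
\[
\sum_{d\ge0}\tau(fh_d)\,t^d=D(t)\sum_cf_c\,t^{E(c)}.
\]
\end{prop}

\begin{proof}
Let $c$ be an exponent of $f$. For $\nu\in X^{++}$, the weight
$q\nu-c$ is strictly decreasing. So for $\beta\in X^{++}$, the
coefficient $[x^{q\nu-c}]a_\beta$ is $1$ if $\beta=q\nu-c$ and is $0$
otherwise. By \eqref{eq:Pieri},
\[
\sum_{d\ge0}\tau(fh_d)\,t^d=\sum_cf_c\sum_\nu t^{(q-1)|\nu|-|c|},
\]
where the inner sum is over the $\nu\in\Z^n$ with
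\begin{equation}\label{eq:cone}
(q-1)\nu_i\ge c_i\quad(1\le i\le n),\qquad
\nu_i>q\nu_{i+1}-c_{i+1}\quad(1\le i<n).
\end{equation}
These inequalities themselves imply that $\nu\in X^{++}$. Moreover,
the first family is needed only for $i=n$. Indeed, if
$(q-1)\nu_{i+1}\ge c_{i+1}$ and $\nu_i>q\nu_{i+1}-c_{i+1}$, then
$\nu_i>\nu_{i+1}$, and so $(q-1)\nu_i\ge c_{i+1}+q-1\ge c_i$.

Consequently the unitriangular substitution
\[
b_i=\nu_i-q\nu_{i+1}+c_{i+1}-1\quad(1\le i<n),\qquad
b_n=\nu_n-\Big\lceil\frac{c_n}{q-1}\Big\rceil
\]
maps the solutions of \eqref{eq:cone} bijectively onto
$\Z_{\ge0}^n$. In $\sum_i(q^i-1)b_i$, each $\nu_i$ has coefficient
$(q^i-1)-q(q^{i-1}-1)=q-1$. Collecting the other terms gives
\[
(q-1)|\nu|-|c|=-n+\frac{q^n-1}{q-1}+E(c)+\sum_{i=1}^n(q^i-1)b_i.
\]
Summing over $b_1,\ldots,b_n\ge0$ shows that the inner sum is
$D(t)t^{E(c)}$.
\end{proof}

\subsection{The multiplicity of $\St$}

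The next result is not needed for the main theorem. It follows from
Proposition~\ref{prop:key} with $\mu=0$ and
Proposition~\ref{prop:series} with $f=\ch N$.

\begin{thm}\label{thm:St}
Let $N$ be a $\GF$-module with weight spaces $N_c$, all of whose
weights satisfy $|c_i-c_j|\le q-1$ for all $i,j$. Then
\[
\sum_{d\ge0}[S^d(V)\otimes N:\St]\,t^d
=D(t)\sum_c(\dim N_c)\,t^{E(c)}.
\]
\end{thm}

\begin{rem}
If all entries of all weights of $N$ lie in $[1,q-1]$, then the
ceiling in $E(c)$ is $1$, and the series equals
\[
t^{q^n-1}D(t)\,(\ch N)(t^{-1},t^{-q},\ldots,t^{-q^{n-1}}).
\]
This contains Theorems~3.1(1), 3.4 and~3.7 of \cite{WW2}. Their
Theorem~3.1(2) is the case $N=\wedge^m(V)$ of Theorem~\ref{thm:St},
in which the ceiling is $c_n\in\{0,1\}$.
\end{rem}

\section{The multiplicities in $\sym$ near the Steinberg module}
\label{sec:main}

In this section we combine the two propositions. By the graded
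multiplicity of $L$ in $\sym$ we mean $\sum_{d\ge0}[S^d(V):L]\,t^d$.

\subsection{A formula for all primes and all twists}

\begin{thm}\label{thm:main}
Let $\mu\in X^+$ satisfy $\mu_1-\mu_n\le\min(p,q-2)$. Then the graded
multiplicity of $L((q-1)\rho-\mu)$ in $\sym$ is
\[
D(t)\sum_{c\in W\mu}t^{E(c)}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:key}, the multiplicity in degree $d$ is
$\tau(m_\mu h_d)$. Now apply Proposition~\ref{prop:series} to
$f=m_\mu$.
\end{proof}

With the additional hypotheses $p>n$ and $\mu_1-\mu_n\le p-1$, the
following is the theorem of Wan and Wang \cite[Theorem~4.7]{WW2}.

\begin{thm}\label{thm:WW}
Let $0\le k\le q-2$, and let $\mu=(\mu_1,\ldots,\mu_n)$ be a
partition with at most $n$ nonzero parts and $\mu_1-\mu_n\le p$.

(1) For $\mu_1\le k$, the module $L((q-1)\rho-\mu+k\om_n)$ occurs in
$\sym$ with graded multiplicity
\[
\frac{t^{-n+(k+1)\frac{q^n-1}{q-1}}}{\prod_{i=1}^n(1-t^{q^i-1})}\,
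m_\mu(t^{-1},t^{-q},\ldots,t^{-q^{n-1}}).
\]

(2) For $\mu_1+k<q-1$, the module $L((q-1)\rho+w_0\mu+k\om_n)$ occurs
in $\sym$ with graded multiplicity
\[
\frac{t^{-n+(k+1)\frac{q^n-1}{q-1}}}{\prod_{i=1}^n(1-t^{q^i-1})}\,
m_\mu(t,t^{q},\ldots,t^{q^{n-1}}).
\]
\end{thm}

\begin{proof}
The module is $L((q-1)\rho-\eta)$, where $\eta=\mu-k\om_n$ in (1) and
$\eta=-w_0\mu-k\om_n$ in (2). In both cases $\eta\in X^+$, all
entries of $\eta$ lie in $[-(q-2),0]$, and
$\eta_1-\eta_n=\mu_1-\mu_n\le p$. So Theorem~\ref{thm:main} applies
to $\eta$, and the ceiling in $E(c)$ is zero for all $c\in W\eta$.
The graded multiplicity is therefore
\[
D(t)\,m_\eta(t^{-1},t^{-q},\ldots,t^{-q^{n-1}}).
\]
Finally, $m_\eta$ equals $x^{-k\om_n}m_\mu(x_1,\ldots,x_n)$ in (1)
and $x^{-k\om_n}m_\mu(x_1^{-1},\ldots,x_n^{-1})$ in (2), and
$x^{-k\om_n}$ specializes to $t^{k(q^n-1)/(q-1)}$.
\end{proof}

\begin{rem}
Let $1\le m<n$. For $q>2$, the case $\mu=\om_m+k\om_n$ of
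Theorem~\ref{thm:main} is \cite[Theorem~4.1]{WW2}, which extends the
formula of \cite{CW}. For $q=2$, take $\mu=\om_m$ in the second
paragraph of the proof of Proposition~\ref{prop:key}. No dominant
weight lies strictly below $\om_m$. So for restricted $\la$, the
number $\tau(m_{\om_m}\ch L(\la))$ is $1$ if $\la+\om_m\in X^{++}$
and is $0$ otherwise. Hence
\[
\tau(m_{\om_m}\ch M)=[M:L(\rho-\om_m)]+[M:\St],
\]
and Proposition~\ref{prop:series} gives the remaining case of that
theorem.
\end{rem}

\subsection{The coinvariant algebra}

Let $\sym_{\Gq}$ be the quotient of $\sym$ by the ideal generated by
the invariants of positive degree. By Mitchell
\cite[Proposition~1.3]{Mi}, the graded modules $\sym$ and
$\sym^{\Gq}\otimes\sym_{\Gq}$ have the same composition factors in
each degree. By \cite{Di}, the Hilbert series of $\sym^{\Gq}$ is
$\prod_{i=0}^{n-1}(1-t^{q^n-q^i})^{-1}$. Dividing by it extends
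\cite[Theorem~4.10]{WW2} as follows.

\begin{thm}
For $\mu$ as in Theorem~\ref{thm:main}, the graded multiplicity of
$L((q-1)\rho-\mu)$ in $\sym_{\Gq}$ is
\[
D(t)\prod_{i=0}^{n-1}(1-t^{q^n-q^i})\sum_{c\in W\mu}t^{E(c)}.
\]
\end{thm}

\subsection{A further problem}

The bound $\mu_1-\mu_n\le p$ was used only once, to pass from
$\ga\sim\mu$ to $\ga=\mu$. It plays no role in
Proposition~\ref{prop:series}.

\begin{question}
For which $\mu$ with $p<\mu_1-\mu_n\le q-2$ is there a closed formula
for a polynomial that can replace $m_\mu$ in
Proposition~\ref{prop:key}?
\end{question}

This is closely related to the problem of computing the Steinberg
quotients studied in \cite{So}.

\end{document}
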